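\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Bounding from below the light neutral Higgs boson signal of
CP-violating multi-doublet Higgs sectors at the LHC and $e^+e^-$ colliders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A light neutral Higgs boson $H_1$ with a suppressed $ZZ$ coupling can be
sought in $pp\to H^\pm H_1\to W^\pm H_1H_1$. Existing predictions for this
signal hold for chosen models, masses and branching ratios. We derive lower
bounds valid for any number of Higgs doublets, any CP-violating phases and
any scalar spectrum, given a stable vacuum. The summed $H^\pm H_1$
cross-section is at least that of a single charged state of explicit mass,
and this bound is attained. The $W^\pm H_1H_1$ and $ZH_1H_1$ rates obey a
closed-form bound which includes the interference with every scalar exchange
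and needs no assumption on how the other scalars decay. For
$M_{H_1}\le50$ GeV, in the alignment limit, it gives $0.22$ fb at the 13 TeV
Large Hadron Collider (LHC) and $0.039$ fb in $e^+e^-$ collisions at 240 GeV.
Away from this limit, unless the $ZZ$ coupling of the 125 GeV boson is
reduced by more than $0.2\%$, every such model obeying tree-level unitarity
yields at least 75 $ZH_1H_1$ events in 8 ab$^{-1}$ at 550 GeV. All rates are
at lowest electroweak order, before decays and cuts.
\end{abstract}

\newpage

The 125 GeV Higgs boson $h$ has couplings close to those of the Standard
Model (SM) \cite{higgs}, but it need not be the lightest scalar. A second
neutral state $H_1$ of a few tens of GeV would have been missed at LEP if its
coupling to $ZZ$ were small \cite{lep}. The best known example arose in the
CPX scenario of the Minimal Supersymmetric Standard Model (MSSM) with complex
phases \cite{cpx}.

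A sum rule makes the $H_1H^\pm W^\mp$ coupling large exactly when the
$H_1ZZ$ one is small, so that $pp\to H^\pm H_1$ is then unsuppressed
\cite{akeroyd}. Ghosh and Moretti \cite{gm} showed that this process,
followed by $H^\pm\to W^\pm H_1$, gives an observable $W^\pm+4b$ signal in the
two CPX windows with $M_{H_1}\lesssim50$ GeV. Their conclusion rests on three
features of these windows: the charged boson is lighter than about 140 GeV,
its branching ratio into $W^\pm H_1$ is near unity, and the interference with
$W^\pm H_2\to W^\pm H_1H_1$ is numerically small.

The CPX windows have since been overtaken by the discovery of $h$ and by the
searches for $H^\pm$ in top decays \cite{atlas}. The light Higgs scenario
itself survives in other doublet models, where the same final state is among
its main probes \cite{bahl,w4b}. The recent analysis of Ref.~\cite{kms}, for
the Type-I two-doublet model, projects an exclusion reach of about 560 GeV in
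the partner masses. These studies again fix a model and rely on a large
bosonic branching ratio.

Attempts to \emph{guarantee} a signal have followed two routes. The Yukawa
sum rules of Ref.~\cite{ggk} allow for CP violation, but are specific to
Type-II couplings. The $VVH_1H_1$ vertex ($V=W,Z$) is instead fixed by gauge
invariance, and was proposed for light pseudoscalars in
Refs.~\cite{hn,fgl}. A guaranteed vertex is not yet a guaranteed rate,
however, since scalar exchange diagrams of the same order interfere with it.
The minimum rates of Ref.~\cite{fgl} were obtained by placing all other Higgs
bosons at 1 TeV.

In this paper we derive two lower bounds which need none of the three features
used in Ref.~\cite{gm}. The first, Eq.~(\ref{resA}), concerns $H^\pm H_1$
production. The second and main one, Eq.~(\ref{resB}), concerns the
$VH_1H_1$ final state. To our knowledge, it is the first bound on this rate
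that holds for an arbitrary scalar spectrum. Our assumptions are as follows.
\begin{enumerate}
\item The Higgs sector consists of any number of doublets, with the most
general renormalisable potential. For the second bound, any number of neutral
singlets may be added. The vacuum conserves electric charge and is the global
minimum of the potential. The physical scalars are massive.
\item The size of the quartic couplings is measured by a number $\Lambda$
such that the quartic part of the potential satisfies
\begin{equation}\label{Lambda}
0\le V_4(x)\le \frac{\Lambda}{8}\,|x|^4 ,
\end{equation}
where $x$ collects all canonically normalised real scalar fields. In the SM,
$\Lambda=M_h^2/v^2=0.26$, with $v=246.2$ GeV. For any number of doublets,
tree-level unitarity allows us to take $\Lambda=8\pi/3$.\footnote{For two
orthogonal doublets with the usual quartic couplings $Z_1,\dots,Z_4$, the
$s$-wave matrix contains the principal submatrices
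$\left(\begin{smallmatrix}3Z_1&2Z_3+Z_4\\2Z_3+Z_4&3Z_2\end{smallmatrix}\right)$
and $Z_3-Z_4$. For $|a_0|\le1/2$ their eigenvalues are at most $8\pi$
\cite{unit}. With $\Lambda=8\pi/3$ this gives $Z_{1,2}\le\Lambda$ and
$Z_3\le\Lambda+[(\Lambda-Z_1)(\Lambda-Z_2)]^{1/2}$. In a suitable doublet
basis, any field configuration has
$\Phi_a^\dagger\Phi_b={\rm diag}(x_1,x_2,0,\dots)$. Hence
$2V_4=Z_1x_1^2+Z_2x_2^2+2Z_3x_1x_2\le\Lambda(x_1+x_2)^2$.}
\item Amplitudes are taken at lowest electroweak order, with arbitrary fixed
widths in the scalar propagators. The Yukawa couplings of the incoming
fermions are neglected, and all others are free.
\item At hadron colliders we consider the Drell--Yan mechanism, in which the
final state comes from one virtual $W$. For this mechanism our inequalities
hold to all orders in QCD.
\end{enumerate}

We write $m\equiv M_{H_1}$ and $[x]_+\equiv\max(x,0)$. Let $\kappa_k$ be the
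$H_kVV$ coupling in SM units, and $gf_j/2$ the coupling of $H_1$ to $W^\mp$
and the charged state $H_j^\pm$ of mass $M_j$. The sum rules read
\cite{bhrs,bahl}
\begin{equation}\label{sum}
\sum_k\kappa_k^2=1,\qquad \kappa_1^2+\sum_j|f_j|^2=c ,
\end{equation}
where $c$ is the squared doublet component of $H_1$. Thus $c=1$ in the
absence of singlets.

We begin with $H^\pm H_1$ production, taking $c=1$. Once the decay of a
virtual $W$ of mass $Q$ is integrated over phase space, the ratio of any two
Drell--Yan rates equals the ratio of the corresponding $W^*$ widths. Let
$\sigma_{\ell\nu}$ be the cross-section for $pp\to W^{\pm*}\to\ell^\pm\nu$,
for one lepton flavour and both charges. Then
$\sigma(pp\to H_j^\pm H_1)=|f_j|^2\sigma_0(M_j^2)$, with
\begin{equation}\label{sig0}
\sigma_0(M^2)=\frac14\int_{Q>m} \frac{d\sigma_{\ell\nu}}{Q^6}\,
\big[(Q-m)^2-M^2\big]_+^{3/2}\,\big[(Q+m)^2-M^2\big]_+^{3/2}.
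\end{equation}
With several doublets, the coupling strength in Eq.~(\ref{sum}) can be
shared among many states, some of them arbitrarily heavy. Nevertheless,
\begin{equation}\label{resA}
\boxed{\;\sum_j\sigma(pp\to H_j^\pm H_1)\ge(1-\kappa_1^2)\,\sigma_0(M_*^2),
\qquad M_*^2=\frac{m^2}{1-\kappa_1^2}+\Lambda v^2 .\;}
\end{equation}

The proof starts from a multi-doublet form of the familiar fact that quartic
couplings limit mass splittings \cite{unit,bhrs}. The potential is a quadratic
function of the Hermitian matrix $K_{ab}=\Phi_b^\dagger\Phi_a$, which ranges
over all non-negative matrices of rank at most two. Around the vacuum,
\begin{equation}
\delta V={\rm Tr}(U\delta K)+\tfrac12B(\delta K,\delta K),
\end{equation}
where $U$ is Hermitian and $B$ is the real symmetric bilinear form with
$V_4=B(K,K)/2$. Eq.~(\ref{Lambda}) says that
$0\le B(K,K)\le\Lambda({\rm Tr}K)^2$.

A charged fluctuation $w$ gives $\delta K=ww^\dagger$, so $U$ is the charged
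mass matrix. It annihilates the unit vector $n$ along the vacuum expectation
values. Along the $H_1$ direction, the neutral components are
$(vn+H_1z)/\sqrt2$. Here $z$ is a complex unit vector, $n^\dagger z=\kappa_1$,
and the components of $z$ along the other eigenvectors of $U$ are the $f_j$.
The terms of second order in $H_1$ give
\begin{equation}\label{m2}
m^2=\sum_j|f_j|^2M_j^2+v^2B(P,P),\qquad P=\tfrac12(nz^\dagger+zn^\dagger).
\end{equation}
The vectors $n\pm z$ are orthogonal. If $\Pi_\pm$ are the projectors on them,
then $P=\frac12(1+\kappa_1)\Pi_+-\frac12(1-\kappa_1)\Pi_-$. The matrices
$\Pi_+$, $\Pi_-$ and $\Pi_++\Pi_-$ are all allowed values of $K$, so that
$B(\Pi_\pm,\Pi_\pm)\ge0$ and $B(\Pi_+,\Pi_-)\le2\Lambda$. Therefore
$B(P,P)\ge-(1-\kappa_1^2)\Lambda$.

By Eq.~(\ref{m2}), the mean of $M_j^2$ with weights $|f_j|^2/(1-\kappa_1^2)$
is then at most $M_*^2$. Each of the two mass-dependent factors in
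Eq.~(\ref{sig0}) is a non-negative, non-increasing, convex function of $M^2$.
The same is true of their product, and hence of $\sigma_0$. Jensen's
inequality now gives Eq.~(\ref{resA}).

This bound is attained, with $\kappa_1=0$, for every $\Lambda\ge M_h^2/v^2$.
Indeed, the two-doublet potential
\begin{equation}
V=\frac{M_h^2}{2v^2}\Big(K_{11}-K_{22}-\frac{v^2}{2}\Big)^2+m^2K_{22}
+2\Lambda\big[K_{11}K_{22}-({\rm Re}\,K_{12})^2\big]
\end{equation}
is a sum of non-negative terms, satisfies Eq.~(\ref{Lambda}) and has
$M_{H^\pm}^2=m^2+\Lambda v^2$.

Eq.~(\ref{resA}) does not tell us which final state to look for, because the
$H_j^\pm$ may decay into fermions or other scalars. We therefore turn to the
complete amplitude for $V^*(q)\to V(k)H_1(p_1)H_1(p_2)$, with $q^2=Q^2$, and
allow singlets from now on. There are four types of diagram:
\begin{enumerate}
\item the $VVH_1H_1$ contact term;
\item $V^*\to VH_k^*$, followed by $H_k^*\to H_1H_1$;
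\item $V^*\to H_1V^*$, followed by $V^*\to VH_1$;
\item $V^*\to H_1S^*$, followed by $S^*\to VH_1$, where $S$ is any charged
(for $V=W$) or neutral (for $V=Z$) scalar.
\end{enumerate}
Let $\mu$ be the Lorentz index of the virtual boson and $\nu$ that of the real
one. In the unitary gauge, after dropping terms in $q^\mu$ and $k^\nu$, the sum
is $(2M_V^2/v^2)A^{\mu\nu}$, where
\begin{align}
A^{\mu\nu}&=C\,g^{\mu\nu}+D_1\,p_1^\mu p_2^\nu+D_2\,p_2^\mu p_1^\nu ,
\label{amp}\\
C&=c+R(s)+\sum_{i=1,2}\frac{2\kappa_1^2M_V^2}{(k+p_i)^2-M_V^2},\label{C}\\
R(s)&=v\,\lambda^T(s-{\cal D})^{-1}\kappa,\qquad
{\cal D}={\cal M}^2-i{\cal G},\qquad s=(p_1+p_2)^2 .\label{R}
\end{align}
The three terms of $C$ come from diagrams 1--3, as in ordinary double
Higgs-strahlung \cite{dkmz}. The vector $\lambda$ has components
$\lambda_k=\partial^3V/\partial H_k\partial H_1^2$, and ${\cal M}$ is the
diagonal matrix of neutral masses. The width matrix ${\cal G}$ is real,
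symmetric and positive, with zero widths understood as a limit. We allow it to
be non-diagonal, as needed for overlapping CP-mixed resonances \cite{elp},
except that we neglect off-diagonal entries involving the narrow state $h$.

Diagrams 4, together with the longitudinal part of the propagator in
diagrams 3, enter only through $D_1$ and $D_2$. We treat these two
coefficients as \emph{arbitrary complex numbers} at each point of phase space.
This removes all dependence on the number, masses, phases and widths of the
scalars $S$.

Let ${\cal S}$ be the sum of $|e_\mu e'_\nu A^{\mu\nu}|^2$ over three real
orthonormal polarisations $e\perp q$ and three $e'\perp k$. With
$s'=(k+p_1)^2$, define
\begin{equation}\label{F}
F(Q)=\frac1{Q^4}\int ds\,ds'\,{\cal S}.
\end{equation}
The Dalitz formula, with a factor $1/3$ for the spin average and $1/2$ for
identical particles, gives $\Gamma(V^*\to VH_1H_1)=M_V^4QF/(384\pi^3v^4)$.
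Using $\Gamma(W^*\to\ell\nu)=M_W^2Q/(12\pi v^2)$ and the analogous
$Z^*\to e^+e^-$ width, we obtain
\begin{align}
\sigma(pp\to W^\pm H_1H_1)&=\frac{M_W^2}{32\pi^2v^2}\int d\sigma_{\ell\nu}\,F(Q),
\label{pp}\\
\sigma(e^+e^-\to ZH_1H_1)&=\frac{M_Z^6\,[1+(1-4s_W^2)^2]}{1536\pi^3v^6}\,
\frac{Q^2F(Q)}{(Q^2-M_Z^2)^2}.\label{ee}
\end{align}

To state the main result, introduce the kinematic quantities
\begin{gather}
s_0=4m^2,\qquad s_\pm=(Q\pm M_V)^2,\qquad \Delta=s_--s_0,\\
F_0=\frac{\pi\Delta^2}{4Q^4}
\left[\frac{4s_+}{\big(\sqrt{s_+-s_0}+\sqrt{s_+-s_-}\,\big)^2}-1\right]^{-1/2},
\label{F0}
\end{gather}
and the two parameters
\begin{equation}
\rho=v\sqrt{\Lambda(1-\kappa_h^2)},\qquad r_h=v\,|\kappa_h\lambda_h| .
\end{equation}
The first vanishes in the alignment limit $\kappa_h=1$, and the second
controls the decay $h\to H_1H_1$. For every $Q>M_V+2m$,
\begin{equation}\label{resB}
\boxed{\;F(Q)\ge L(Q)\equiv F_0
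\left[c-\frac{4\rho}{Q-M_V-2m}-\frac{4r_h}{\Delta}\right]_+^2 .\;}
\end{equation}
We prove this in three steps. They deal in turn with the coefficients $D_i$,
the trilinear couplings and the neutral poles.

The first step is the inequality
\begin{equation}\label{two}
{\cal S}\ge2|C|^2\qquad\mbox{for all momenta and all }D_1,D_2 .
\end{equation}
By continuity we may take $k,p_1,p_2$ linearly independent. Let $e_0$ be the
unit vector orthogonal to all three. The choice $e=e'=e_0$ contributes
$|C|^2$ to ${\cal S}$. We must find another $|C|^2$ among the polarisations
orthogonal to $e_0$. For $i=1,2$, define unit vectors
\begin{equation}
e_i^\mu\propto\epsilon^{\mu\nu\rho\sigma}e_{0\nu}\,q_\rho\,p_{i\sigma},\qquad
e_i'^{\,\mu}\propto\epsilon^{\mu\nu\rho\sigma}e_{0\nu}\,k_\rho\,p_{i\sigma},
\end{equation}
with positive normalisation factors. Both are orthogonal to $p_i$, so the pair
$(e_i,e_i')$ annihilates both $D$ terms in Eq.~(\ref{amp}). Evaluating each
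scalar product in the rest frame of the shared momentum gives
\begin{equation}
-e_1\cdot e_2=\cos\theta,\qquad -e_1'\cdot e_2'=\cos\theta',\qquad
-e_i\cdot e_i'=\cos\omega_i .
\end{equation}
Here $\theta$ and $\theta'$ are the opening angles of the Higgs pair in the
rest frames of $q$ and $k$, respectively. The angle $\omega_i$ is that between
$\mathbf q$ and $\mathbf k$ in the rest frame of $p_i$.

The four-velocities of $k,p_1,p_2$ and $q$ lie in a hyperbolic plane, whose
angles at any point are those measured in the corresponding rest frame. Since
$q=k+p_1+p_2$, the point $q$ lies inside the triangle $(k,p_1,p_2)$. Consider
the two triangles $(k,p_1,q)$ and $(k,p_2,q)$. Their angles at $k$ add up to
$\theta'$, their angles at $q$ add up to $2\pi-\theta$, and the remaining two
are $\omega_1$ and $\omega_2$. The angles of a hyperbolic triangle sum to less
than $\pi$, so $\omega_1+\omega_2<\theta-\theta'<\pi$. It follows that
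\begin{equation}\label{ang}
\cos\theta\cos\theta'\le\cos(\theta-\theta')\le\cos(\omega_1+\omega_2).
\end{equation}
Now take the polarisation state
$X=\sin\omega_2\;e_1\otimes e_1'+\sin\omega_1\;e_2\otimes e_2'$, which is
orthogonal to $e_0\otimes e_0$. Its amplitude has modulus
$|C|\sin(\omega_1+\omega_2)$. By Eq.~(\ref{ang}), its squared norm is
\begin{equation}
\sin^2\omega_1+\sin^2\omega_2+2\sin\omega_1\sin\omega_2\cos\theta\cos\theta'
\le\sin^2(\omega_1+\omega_2).
\end{equation}
The normalised state thus contributes at least $|C|^2$, which proves
Eq.~(\ref{two}).

The contact term alone would give ${\cal S}=(2+E_V^2/M_V^2)|C|^2$, where
$E_V$ is the energy of $V$ in the rest frame of $q$. Eq.~(\ref{two}) says that
interference with diagrams 4 can remove no more than the longitudinal part of
this rate. The constant 2 is optimal, since for collinear momenta $D_1$ can be
chosen to cancel that part exactly. At $Q=240$ GeV one has
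$2+E_Z^2/M_Z^2<4.3$, so allowing an arbitrary spectrum in diagrams 4 costs at
most a factor of 2.15 with respect to infinitely heavy partners.

The last term of Eq.~(\ref{C}) is non-negative, because
$(k+p_i)^2\ge(M_V+m)^2$. Hence $|C|\ge[c+{\rm Re}\,R]_+$. Integrating over
$s'$, we find
\begin{equation}\label{diff}
F(Q)\ge\frac{2}{Q^4}\int_{s_0}^{s_-}ds\,
\sqrt{\Big(1-\frac{s_0}{s}\Big)(s_--s)(s_+-s)}\;\big[c+{\rm Re}\,R(s)\big]_+^2 .
\end{equation}
This inequality uses neither vacuum stability nor Eq.~(\ref{Lambda}).

The second step bounds the trilinear couplings. For every real vector $y$ in
the space of physical neutral fields, we claim that
\begin{equation}\label{tri}
|\lambda\cdot y|\le\sqrt\Lambda\,\big(2m|y|+|{\cal M}y|\big).
\end{equation}
In this space the potential, measured from the vacuum, is
$\frac12|{\cal M}x|^2+\frac16T(x)+V_4(x)$, with $T$ a cubic form. It is
non-negative along every line through the origin. The discriminant condition
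and Eq.~(\ref{Lambda}) then give
\begin{equation}\label{disc}
|T(x)|\le3\sqrt\Lambda\,|x|^2|{\cal M}x| .
\end{equation}
We pass from this to Eq.~(\ref{tri}) by the classical argument behind
Bernstein's polynomial inequality \cite{rs}. Let $\phi$ be the unit vector
along $H_1$. By continuity, assume $y$ is not parallel to $\phi$. There are
then $\alpha,\beta$ in the upper half-plane such that, for real $t$,
\begin{equation}
|\phi+ty|=|1+\alpha t|,\qquad |{\cal M}(\phi+ty)|=|m+\beta t|,
\end{equation}
with $|\alpha|=|y|$ and $|\beta|=|{\cal M}y|$. Set $p(t)=T(\phi+ty)$ and
$\Omega(t)=3\sqrt\Lambda\,(1+\alpha t)^2(m+\beta t)$. The roots of $\Omega$
lie in the upper half-plane, and $|p|\le|\Omega|$ on the real axis by
Eq.~(\ref{disc}).

For complex $|\xi|<1$, the polynomial $\Omega-\xi p$ therefore has degree three
and no real root. By continuity in $\xi$, its roots $t_l$ stay in the upper
half-plane. Its logarithmic derivative at $t=0$ is $-\sum_l1/t_l$, which has a
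positive imaginary part and cannot vanish. Thus $\Omega'(0)\ne\xi p'(0)$ for
all $|\xi|<1$, which means $|p'(0)|\le|\Omega'(0)|$. Since
$p'(0)=3\lambda\cdot y$ and $\Omega'(0)=3\sqrt\Lambda\,(2m\alpha+\beta)$,
Eq.~(\ref{tri}) follows.

The third step controls the neutral poles. They can cancel the contact term at
particular values of $s$, so we bound their average effect. Let
$\langle\,\cdot\,\rangle$ denote the mean over $[s_0,s_-]$ with the normalised
weight $8\sqrt{(s-s_0)(s_--s)}/(\pi\Delta^2)$. For complex $w$ outside this
interval, one has the standard integral
\begin{equation}\label{semi}
\Big\langle\frac1{s-w}\Big\rangle=-\frac{4\zeta(w)}{\Delta},\qquad
w=\frac{s_0+s_-}{2}+\frac\Delta4\Big(\zeta+\frac1\zeta\Big),\quad|\zeta|<1 .
\end{equation}
The $h$ pole therefore changes $\langle{\rm Re}\,R\rangle$ by at most
$4r_h/\Delta$.

Let $\kappa'$ be the vector $\kappa$ with its $h$ component removed, so that
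$|\kappa'|^2=1-\kappa_h^2$. All other poles together contribute
$-(4v/\Delta)\,\lambda\cdot{\rm Re}\,u$, where $u=\zeta({\cal D})\kappa'$.
We use von Neumann's inequality \cite{vn} in its half-plane form. It states
that, if ${\rm Im}\,x^\dagger{\cal D}x<0$ for all $x\neq0$, then
$\|\zeta({\cal D})\|\le1$ for any function $\zeta$ analytic and bounded by one
in the lower half-plane. Hence $|u|\le|\kappa'|$. By Eq.~(\ref{semi}),
\begin{equation}
{\cal D}u=\frac{s_0+s_-}{2}\,u+\frac\Delta4\big(\zeta({\cal D})u+\kappa'\big),
\qquad\mbox{so that}\qquad|{\cal D}u|\le s_-|\kappa'| .
\end{equation}
Consequently
$|{\cal M}u|^2={\rm Re}\,u^\dagger{\cal D}u\le s_-|\kappa'|^2$. We now apply
Eq.~(\ref{tri}) to $y={\rm Re}\,u$, and use
$\Delta=(\sqrt{s_-}+2m)(\sqrt{s_-}-2m)$, to obtain
\begin{equation}\label{meanR}
|\langle{\rm Re}\,R\rangle|\le\frac{4\rho\,(2m+\sqrt{s_-})}{\Delta}+\frac{4r_h}{\Delta}
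=\frac{4\rho}{Q-M_V-2m}+\frac{4r_h}{\Delta}.
\end{equation}

It remains to assemble the pieces. With $Y=[c+{\rm Re}\,R]_+$ and
$\chi=\sqrt{s/(s_+-s)}$, Eq.~(\ref{diff}) and two uses of the Cauchy--Schwarz
inequality give
\begin{equation}
F\ge\frac{\pi\Delta^2}{4Q^4}\Big\langle\frac{Y^2}{\chi}\Big\rangle
\ge\frac{\pi\Delta^2}{4Q^4}\frac{\langle Y\rangle^2}{\langle\chi\rangle}
\ge\frac{\pi\Delta^2}{4Q^4}\frac{\langle Y\rangle^2}{\langle\chi^2\rangle^{1/2}} .
\end{equation}
By Eq.~(\ref{semi}) at $w=s_+$, $\langle\chi^2\rangle$ equals the square
bracket in Eq.~(\ref{F0}). Finally,
$\langle Y\rangle\ge[c-|\langle{\rm Re}\,R\rangle|]_+$, and Eq.~(\ref{meanR})
completes the proof of Eq.~(\ref{resB}).

The value $L(Q)$ computed for a mass $m$ also bounds $F$ at any higher energy
$\tau Q$ ($\tau\ge1$) and for any smaller Higgs mass. To see this, restrict
the integral in Eq.~(\ref{diff}) to $[\tau^2s_0,\tau^2s_-]$, and replace the
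two masses in the square root by $\tau M_V$ and $\tau m$. Both operations can
only lower the integral. Repeating the third step on this interval gives the
same $F_0$, which is scale invariant, and a bound on
$|\langle{\rm Re}\,R\rangle|$ no larger than Eq.~(\ref{meanR}).

We now evaluate the two bounds. No simulation is involved: the numbers follow
from the formulae above and from published cross-sections.

Eq.~(\ref{resA}) turns any two-doublet prediction into a bound for all
multi-doublet models, because $\sigma_0$ decreases with both masses. Table 2
of Ref.~\cite{kms} lists $\sigma(pp\to H^\pm H_1)$ at 14 TeV, at leading order
with a $K$-factor of 1.34. It gives 501 fb for $(m,M_{H^\pm})=(30,155)$ GeV
and $|\kappa_1|=0.107$. It gives 85 fb for $(50,255)$ GeV and 28 fb for
$(50,355)$ GeV, both with $|\kappa_1|=0.115$. To the same accuracy, the summed
$H^\pm H_1$ cross-section is therefore at least:
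\begin{enumerate}
\item 500 fb, if $m\le30$ GeV, $|\kappa_1|\le0.107$ and $\Lambda\le0.38$;
\item 85 fb, if $m\le50$ GeV, $|\kappa_1|\le0.115$ and $\Lambda\le1$;
\item 28 fb, if $m\le50$ GeV, $|\kappa_1|\le0.115$ and $\Lambda\le2$.
\end{enumerate}

For Eq.~(\ref{pp}) we need a lower bound on the Drell--Yan tail. The tabulated
rate $\sigma_{\tilde W}(M)$ for a charged and a neutral wino of common mass
$M$, with decoupled squarks, provides one. Its ratio to $d\sigma_{\ell\nu}$
at fixed $Q$ is $4(1+2M^2/Q^2)(1-4M^2/Q^2)^{1/2}\le4$. Hence
$\sigma_{\ell\nu}(Q>2M)\ge\sigma_{\tilde W}(M)/4$. For increasing energies
$Q_i$ with non-decreasing values $L_i=L(Q_i)$, and $L_0=0$, we obtain
\begin{equation}\label{stair}
\sigma(pp\to W^\pm H_1H_1)\ge\frac{M_W^2}{128\pi^2v^2}
\sum_i(L_i-L_{i-1})\,\sigma_{\tilde W}(Q_i/2).
\end{equation}
We take $Q_i=200,250,300,400$ GeV. At 13 TeV, the corresponding resummed
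next-to-leading order rates are
$\sigma_{\tilde W}=22.6,\,10.0,\,5.1,\,1.8$ pb \cite{wino}, with
uncertainties of a few per cent. With $M_W=80.4$ GeV, the prefactor in
Eq.~(\ref{stair}) is $8.44\times10^{-5}$. With $M_Z=91.2$ GeV, and dropping
the positive term $(1-4s_W^2)^2$, the coefficient of $F$ in Eq.~(\ref{ee}) is
$0.501$ fb at 240 GeV and $0.0738$ fb at 550 GeV. Table~\ref{tab} collects
the results.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{llccc}
\hline
 & & $m=20$ GeV & $m=40$ GeV & $m=50$ GeV\\
\hline
$F_0$ for $V=W$ & $Q=200$ GeV & 0.234 & 0.0785 & 0.0213\\
 & $Q=250$ GeV & 0.362 & 0.227 & 0.151\\
 & $Q=300$ GeV & 0.450 & 0.344 & 0.278\\
 & $Q=400$ GeV & 0.551 & 0.488 & 0.444\\
$F_0$ for $V=Z$ & $Q=240$ GeV & 0.283 & 0.151 & 0.0839\\
 & $Q=550$ GeV & 0.600 & 0.566 & 0.541\\
\hline
$pp$, 13 TeV & $\rho=0$ & 0.58 & 0.33 & 0.22\\
 & $\rho\le10$ GeV & 0.25 & 0.12 & 0.088\\
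$e^+e^-$, 240 GeV & $\rho=0$ & 0.13 & 0.072 & 0.039\\
 & $\rho\le10$ GeV & 0.053 & 0.011 & 0.0009\\
$e^+e^-$, 550 GeV & $\rho=0$ & 0.044 & 0.041 & 0.039\\
 & $\rho\le10$ GeV & 0.036 & 0.033 & 0.031\\
 & $\rho\le46$ GeV & 0.013 & 0.010 & 0.0094\\
\hline
\end{tabular}
\end{center}
\caption{Upper part: values of Eq.~(\ref{F0}). Lower part: lower bounds in fb
on $\sigma(pp\to W^\pm H_1H_1)$ and $\sigma(e^+e^-\to ZH_1H_1)$, rounded down,
for $c=1$ and $r_h\le80$ GeV$^2$. Each bound also holds for all smaller $m$.
The $e^+e^-$ rates are unpolarised and exclude initial state radiation.}
\label{tab}
\end{table}

The condition $r_h\le80$ GeV$^2$ in the table does not open a loophole. One
has $\Gamma(h\to H_1H_1)=\lambda_h^2(1-4m^2/M_h^2)^{1/2}/(32\pi M_h)$. For
$m\le50$ GeV, a larger $r_h$ makes this width exceed 5 keV, which is a
branching ratio above $1.2\times10^{-3}$ for an otherwise SM-like $h$. The SM
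$Vh$ cross-sections at the three colliders are $1.37$ pb \cite{yr4} and, at
tree level, 238 fb and 46 fb. The isolated $h$ resonance alone then supplies
more than $1.6$, $0.28$ and $0.05$ fb, respectively, above every corresponding
entry in the table.

In the alignment limit, a doublet scalar below 50 GeV thus gives at least 660
$W^\pm H_1H_1$ events in 3 ab$^{-1}$ at the LHC, and 390 $ZH_1H_1$ events in
10 ab$^{-1}$ at 240 GeV. This holds however heavy its partners are and however
they decay. Away from alignment, $\kappa_h\ge0.998$ and $\Lambda=8\pi/3$ give
$\rho<46$ GeV. A multi-doublet model with such a scalar, a stable vacuum and
tree-level unitarity must therefore either reduce the $hZZ$ coupling by more
than $0.2\%$, or produce at least 75 $ZH_1H_1$ events in 8 ab$^{-1}$ at
550 GeV.

These are bounds on production, not discovery significances, and we have not
studied backgrounds or efficiencies. At the LHC, Eq.~(\ref{resB}) lies far
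below the resonant rates of Refs.~\cite{gm,w4b,kms}, since it also covers
models in which the resonance is absent. We do not claim that this minimum is
observable there in the $4b$ mode. Moreover, Eq.~(\ref{resB}) is informative
only when $Q-M_V-2m$ exceeds $4\rho/c$, so it becomes numerically weak if the
misalignment and the quartic couplings are both large.

In summary, the light Higgs signal identified in Ref.~\cite{gm} for two
windows of the CP-violating MSSM has a calculable minimum in any multi-doublet
model with a stable vacuum. Sharing the $H_1H^\pm W^\mp$ coupling among many
charged states cannot reduce the production rate below the two-doublet value
in Eq.~(\ref{resA}). The $VH_1H_1$ rate obeys Eq.~(\ref{resB}) for all phases,
masses and widths. The reason is that exchanges in the $VH_1$ channels can
cancel at most the longitudinal part of the gauge contact rate, while vacuum
stability limits the average effect of exchanges in the $H_1H_1$ channel.
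A search for $VH_1H_1$ that does not require a $VH_1$ resonance would therefore
test the light Higgs scenario independently of the rest of the scalar spectrum,
once it reaches the rates in Table~\ref{tab}.

\end{document}
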